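# Strong Negative Type in Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons proved that a subset of a round sphere has strong negative type unless it contains two pairs of antipodal points. We determine how far this extends to arbitrary complete Riemannian manifolds of negative type. Two antipodal pairs in a round sphere remain the only obstruction if the manifold is compact or has dimension at most 2. In every dimension at least 3, there are noncompact counterexamples with curvature arbitrarily close to $-1$. For strict negative type, there are no counterexamples at all. Along the way, we show that round spheres are the only compact Riemannian manifolds of negative type, which answers a question of Kokkendorff. We also prove a Cramér–Wold theorem for all complete, simply connected surfaces without conjugate points.

## 1. Introduction

Let $(X,d)$ be a separable metric space. Call a finite signed Borel measure $\mu$ on $X$ *balanced* if $\mu(X)=0$ and $\int d(o,x)\,d|\mu|(x)<\infty$ for some $o\in X$. For balanced measures, put
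$$
Q(\mu,\nu):=-\iint d(x,y)\,d\mu(x)\,d\nu(y),\qquad Q(\mu):=Q(\mu,\mu).
$$
The space has *negative type* if $Q(\mu)\ge0$ for all balanced $\mu$ of finite support. It has *strict negative type* if $Q(\mu)>0$ for all such $\mu\neq0$. It has *strong negative type* if $Q(\mu)>0$ for all balanced $\mu\ne0$. The last property is the one needed for distance covariance to characterize independence (Lyons 2013).

Euclidean and real hyperbolic spaces have strong negative type; see Lyons (2013, 2014) and, for another method, Guella (2021). Round spheres have negative type, but two antipodal pairs carry a nonzero measure with $Q(\mu)=0$. Hjorth, Lisoněk, Markvorsen and Thomassen (1998) showed that subsets without two such pairs have strict negative type. Our starting point is the main theorem of Lyons (2020):

> *A subset of a round sphere with at most one antipodal pair has strong negative type.*

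Liu and Xu (2026) extended this to star-shaped manifolds with a metric built from radial projections. We keep the geodesic distance and remove all assumptions on curvature. Manifolds are smooth, connected and without boundary, and round spheres may have any radius.

**Theorem 1.1.** *Let $M$ be a complete Riemannian manifold of negative type and $B\subset M$. If $M$ is a round sphere, assume that $B$ contains at most one antipodal pair. Then $B$ has strict negative type. If $M$ is compact or $\dim M\le2$, then $B$ has strong negative type.*

The restriction in the last sentence cannot be removed in any dimension:

**Theorem 1.2.** *For every $n\ge3$ and $\varepsilon>0$, there is a complete Riemannian metric on $\mathbb R^n$ that has strict negative type but not strong negative type. It is hyperbolic outside a compact set, and its sectional curvatures lie in $[-1-\varepsilon,-1+\varepsilon]$.*

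A countable space separating these two notions appears in the errata to Lyons (2013).

Theorem 1.1 has two ingredients. Call a Riemannian manifold $M$, complete or not, *straight* if each $\exp_x$ is a diffeomorphism from its maximal domain onto $M$. Open hemispheres are straight. A complete manifold is straight iff it is simply connected and has no conjugate points.

**Theorem 1.3.** *A complete Riemannian manifold of negative type is either a round sphere or straight. In particular, the only compact ones are round spheres.*

This answers the title question of Kokkendorff (2007), who settled the case of compact symmetric spaces. He also showed that symmetry ratio 1 implies negative type, so his conjecture that symmetry ratio 1 characterizes round spheres follows.

It was known that compact manifolds of negative type and dimension at least 2 are simply connected (Hjorth, Kokkendorff and Markvorsen 2002; Venet 2016). Closest to our argument is a result of Venet: under negative type, the minimizing directions between opposite points of an isometrically embedded circle span the tangent space. Zhou (2026) uses the cut locus to obstruct negative type in flat tori.

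The second ingredient is the following.

**Theorem 1.4.** *Every straight surface has strong negative type.*

Thus a complete surface has strong negative type iff it is simply connected and has no conjugate points. The proof of ordinary negative type for surfaces by Crofton's formula goes back to Morozova and Chentsov (1968). As in Lyons (2014, 2020), strong negative type then reduces to a Cramér–Wold theorem. In constant curvature, that theorem follows from the euclidean one by a projective map. No such map exists in variable curvature.

A *line* in an oriented straight surface is an oriented maximal geodesic. Write $H_\ell$ for the open half-plane to the left of the line $\ell$. The natural measure on lines is recalled in Section 2.

**Theorem 1.5.** *If $\mu$ is a finite signed measure on a straight surface and $\mu(H_\ell)=0$ for almost every line $\ell$, then $\mu=0$.*

No curvature bound, moment condition or density is assumed. By comparison, the injectivity theorems of Lehtonen, Railo and Salo (2017) for the related X-ray transform require bounded nonpositive curvature and pointwise decay. Our proof rests on the same positivity as the energy method of Mukhometov (1977) and the Pestov identity. We express it through Green functions, which allows us to treat arbitrary measures.

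Finally, the tools for Theorem 1.2 give positive results in variable curvature in all dimensions.

**Proposition 1.6.**

(a) *Let $B\subset S^n$ be compact and contain no antipodal pair. If $g_t$ is a smooth family of metrics on $S^n$ with $g_0$ round, then $B$ has strong negative type for $g_t$ when $|t|$ is small.*

(b) *Let $0<r<2$. Every point of a Riemannian manifold has a neighborhood on which $\iint d(x,y)^r\,d\mu(x)\,d\mu(y)<0$ for all balanced $\mu\ne0$.*

Part (b) answers the question of Aurzada and Helmer (2026) on local existence of fractional Lévy fields. They proved local existence for surfaces when $r\le1$.

We use the solution of the Blaschke conjecture for spheres. It is due to Green (1963) for surfaces and, in general, to Berger and Kazdan (Besse 1978, Appendices D and E), Weinstein (1974) and Yang (1980).

**Theorem 1.7.** *Let $M$ be a complete Riemannian manifold and $L>0$. If the cut locus of every $x\in M$ is a single point at distance $L$ from $x$, then $M$ is a round sphere.*

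## 2. Proofs

We begin with some standard integral geometry; see Santaló (1976). Let $M$ be a straight surface with curvature $K$ and area element $dA$. Identify $M$ with $\mathbb R^2$ by a diffeomorphism. Lines are properly embedded and form a smooth surface $\mathcal G$. We write $\gamma$ for an arclength parametrization of the line $\ell$.

Using the left unit normal, we regard a tangent vector to $\mathcal G$ at $\ell$ as a Jacobi field, that is, a solution of $Y''+KY=0$ along $\gamma$. The Wronskian defines an area form $d\ell$ on $\mathcal G$. Let $J(s,\cdot)$ be the Jacobi field with value $0$ and derivative $1$ at $s$. Then $J(s,t)=-J(t,s)>0$ for $s<t$, and $dA=|J(s,t)|\,dt\,d\theta$ in polar coordinates about $\gamma(s)$. We have
$$
\begin{aligned}
2\pi\int f\,dA&=\int_{\mathcal G}\int f(\gamma(t))\,dt\,d\ell,\\
\iint F\,dA\,dA&=\int_{\mathcal G}\iint_{s<t}F(\gamma(s),\gamma(t))\,J(s,t)\,ds\,dt\,d\ell,
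\end{aligned}\tag{2.1}
$$
as well as Crofton's formula,
$$
d(x,y)=\frac14\int_{\mathcal G}\big|\mathbf 1_{H_\ell}(x)-\mathbf 1_{H_\ell}(y)\big|^2\,d\ell.\tag{2.2}
$$

For $a<b$, the Dirichlet Green function of $-\partial_t^2-K$ on $[a,b]$ is
$$
G_{ab}(s,t):=\frac{J(a,s\wedge t)\,J(s\vee t,b)}{J(a,b)}.
$$
We extend it by $0$ outside $[a,b]^2$. There are no conjugate points, so the index form $I_\ell(\phi):=\int(\phi'^2-K\phi^2)\,dt$ is nonnegative on $H^1_0(a,b)$. The Cauchy–Schwarz inequality for this form, applied to $\phi\in H_0^1(a,b)$ and $G_{ab}f$, gives
$$
\Big(\int_a^b\phi f\,dt\Big)^2\le I_\ell(\phi)\iint G_{ab}(s,t)f(s)f(t)\,ds\,dt,\tag{2.3}
$$
where both factors on the right are nonnegative.

For $s\in[a,b]$, define the Jacobi field
$$
Y_{abs}(t):=\frac{J(a,t)J(s,b)+J(a,s)J(t,b)}{2J(a,b)}.
$$
The two terms in the numerator satisfy
$$
J(a,t)J(s,b)-J(a,s)J(t,b)=J(a,b)J(s,t),
$$
since both sides are Jacobi fields in $t$ that agree at $a$ and $b$. When $t\notin[a,b]$, these two terms have opposite signs. Hence, for $t\neq s$,
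$$
\frac{Y_{abs}(t)-G_{ab}(s,t)}{|J(s,t)|}\quad
\begin{cases}=1/2&\text{if }t\in[a,b],\\ \in[-1/2,1/2]&\text{otherwise.}\end{cases}\tag{2.4}
$$

We write $\|\mu\|:=|\mu|(M)$.

**Lemma 2.1.** *For each compact $D\subset M$, there is a compactly supported kernel $\Gamma(x,y)$, defined for $x\ne y$, with the following properties.*

(i) *For some $C$ depending on $D$,*
$$
|\Gamma(x,y)|\le \frac{C}{|x-y|},\qquad|\Gamma(x+z,y+z)-\Gamma(x,y)|\le \frac{C|z|}{|x-y|}.
$$

(ii) *If $\phi$ is smooth and supported in $D$, then for all continuous $f$,*
$$
\Big(\int\phi f\,dA\Big)^2\le C_\phi\iint\Gamma(x,y)f(x)f(y)\,dA(x)\,dA(y),
$$
*where $C_\phi$ does not depend on $D$.*

(iii) *Let $\mu$ be a finite signed measure with $\mu(M)=0$ and $\mu(H_\ell)=0$ for a.e. $\ell$. Then $u(x):=\int\Gamma(x,y)\,d\mu(y)$ satisfies $|u|\le\|\mu\|$ a.e. on $M$ and $|u|\le|\mu|(M\setminus D)$ a.e. on $D$.*

*Proof.* We first choose a smooth weight on intervals. Consider the pairs $p\ne q$ such that the line through them meets $D$ only strictly between $p$ and $q$. They form an open set $O$. The lines meeting $D$ form a compact set, and each contains a pair in $O$. Hence there is a symmetric $w_0\in C_c^\infty(O)$, $w_0\ge0$, such that
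$$
W(\ell):=\iint_{a<b}w_0(\gamma(a),\gamma(b))\,da\,db\ge1
$$
whenever $\ell$ meets $D$. Let $\kappa>0$ be smooth, with $\kappa(W)\ge W$ and with equality for $W\ge1$. Put
$$
w_\ell(a,b):=w_0(\gamma(a),\gamma(b))/\kappa(W(\ell))\qquad(a<b).
$$
The integral of $w_\ell$ is at most $1$, and equals $1$ if $\ell$ meets $D$. Every interval that it charges contains $\gamma^{-1}(D)$ in its interior.

For distinct points $x=\gamma(s)$ and $y=\gamma(t)$ of a line $\ell$, define
$$
\begin{aligned}
\Gamma(x,y)&:=\frac1{|J(s,t)|}\iint_{a<s<b}w_\ell(a,b)\,G_{ab}(s,t)\,da\,db,\\
\Lambda(x,y)&:=\frac1{|J(s,t)|}\iint_{a<s<b}w_\ell(a,b)\,Y_{abs}(t)\,da\,db.
\end{aligned}
$$
Neither depends on the orientation of $\ell$.

(i) Take $s=0<t$. The integral defining $\Gamma$ is that of $w_\ell(a,b)J(a,0)J(t,b)/J(a,b)$ over $\{a<0,\ b>t\}$. It is smooth in $(\gamma'(0),t)$ up to $t=0$, because $w_0$ is supported away from the diagonal. Also, $J(0,t)/t$ is smooth and positive. Thus $|x-y|\,\Gamma(x,y)$ is a smooth, compactly supported function of
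$$
\Big(x,\frac{y-x}{|y-x|},|y-x|\Big)\in\mathbb R^2\times S^1\times[0,\infty).
$$
This gives (i).

(ii) By (2.1) and the choice of $w_\ell$,
$$
2\pi\int\phi f\,dA=\int_{\mathcal G}\iint_{a<b} w_\ell(a,b)\int_a^b(\phi f)(\gamma(t))\,dt\,da\,db\,d\ell.
$$
Apply (2.3), the Cauchy–Schwarz inequality, and the second formula of (2.1). This bounds the square of the right side by
$$
\Big(\int_{\mathcal G}I_\ell(\phi\circ\gamma)\,d\ell\Big)\cdot2\iint\Gamma(x,y)f(x)f(y)\,dA(x)\,dA(y).
$$
The first factor is finite and does not involve $D$.

(iii) We claim that $\int\Lambda(x,y)\,d\mu(y)=0$ for a.e. $x$. Given $\psi\in C_c^\infty(M)$, the Jacobi fields
$$
Z_\ell:=\iint_{a<b}w_\ell(a,b)\int_a^b\psi(\gamma(s))\,Y_{abs}\,ds\,da\,db
$$
form a smooth, compactly supported vector field $Z$ on $\mathcal G$. Fix $y$, and let $\ell_\theta$ be the line through $y$ in direction $\theta$. Each $x\ne y$ lies on two of these oriented lines, so polar coordinates about $y$ give
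$$
\int\psi(x)\Lambda(x,y)\,dA(x)=\frac12\int_0^{2\pi}Z_{\ell_\theta}(y)\,d\theta.
$$

The circle $\theta\mapsto\ell_\theta$ is the boundary of the region $\{\ell: y\in H_\ell\}$. Its tangent vector is the Jacobi field with value $0$ and derivative $1$ at $y$. A Jacobi field that is positive at $y$ points out of the region. Therefore the last integral is the outward flux of $Z$, and Stokes' theorem yields
$$
\int\psi(x)\Lambda(x,y)\,dA(x)=\frac12\int_{\mathcal G}\mathbf 1_{H_\ell}(y)\operatorname{div}Z\,d\ell.
$$
Integrate this against $\mu$. Fubini's theorem applies by (i), since $|\Lambda-\Gamma|\le1/2$ by (2.4). The right side integrates to $0$, which proves the claim.

Since $\mu(M)=0$, we now have, for a.e. $x$,
$$
u(x)=\int\big(\tfrac12-\Lambda(x,y)+\Gamma(x,y)\big)\,d\mu(y).
$$
By (2.4), the integrand lies in $[0,1]$ and vanishes when $x,y\in D$. ∎

*Proof of Theorem 1.5.* Almost every line is $|\mu|$-null. Using both orientations of a typical line, we get $\mu(M)=0$.

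Next, $\mu$ has no atoms. Given $y$, choose a line $\ell$ through $y$ with $|\mu|(\ell\setminus\{y\})=0$. Approximate $\ell$ by lines whose half-planes have measure $0$, once with $y$ on their left and once with $y$ on their right. Bounded convergence gives $\mu(H_\ell)+\mu(\{y\})=0=\mu(H_\ell)$.

Fix $\phi\in C_c^\infty(M)$ and a closed coordinate disc $D$ containing its support. Take $\Gamma$ and $u$ from Lemma 2.1. Let $\rho_\varepsilon$ be a standard even mollifier on $\mathbb R^2$ and $\mu_\varepsilon:=\mu*\rho_\varepsilon$. By (i), the average of
$$
|\Gamma(x+z,y+z')-\Gamma(x+z-z',y)|
$$
over independent $z,z'$ with density $\rho_\varepsilon$ is at most $C'\min\{1,\varepsilon/|x-y|\}$. Since $\mu$ has no atoms, dominated convergence gives
$$
\iint\Gamma\,d\mu_\varepsilon\,d\mu_\varepsilon=\int u\,d(\mu*\rho_\varepsilon*\rho_\varepsilon)+o(1)\qquad(\varepsilon\to0).
$$
The measure on the right is absolutely continuous. By (iii), the upper limit of the right side is therefore at most $2\|\mu\|\,|\mu|(M\setminus D^\circ)$.

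Apply (ii) to the density of $\mu_\varepsilon$ with respect to $dA$ and let $\varepsilon\to0$. We obtain
$$
\Big(\int\phi\,d\mu\Big)^2\le2C_\phi\,\|\mu\|\,|\mu|(M\setminus D^\circ).
$$
Letting $D$ increase to $M$ shows that $\int\phi\,d\mu=0$. Hence $\mu=0$. ∎

*Proof of Theorem 1.4.* For balanced $\mu$, expanding the square in (2.2) gives
$$
Q(\mu)=\frac12\int_{\mathcal G}\mu(H_\ell)^2\,d\ell.
$$
By Theorem 1.5, this is positive unless $\mu=0$. ∎

We turn to manifolds of arbitrary dimension.

**Lemma 2.2.** *Let $M$ be complete and of negative type. If $p$ and $q$ are joined by more than one minimizing geodesic, then every unit vector at $p$ is the initial velocity of a minimizing geodesic to $q$.*

*Proof.* Let $\mathcal S$ be the compact set of unit-speed minimizing geodesics from $p$ to $q$. For $\gamma\in\mathcal S$, let $\xi_\gamma\in T_pM$ be its initial velocity and $\eta_\gamma\in T_qM$ the initial velocity of its reversal. Either vector determines $\gamma$. The first variation formula for distance says that, as $\varepsilon\downarrow0$,
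$$
d(\exp_p\varepsilon u,\exp_q\varepsilon v)=d(p,q)-\varepsilon h(u,v)+o(\varepsilon),
$$
where
$$
h(u,v):=\max_{\gamma\in\mathcal S}\big(\langle u,\xi_\gamma\rangle+\langle v,\eta_\gamma\rangle\big).
$$
Also, $d(\exp_p\varepsilon u,\exp_p\varepsilon u')=\varepsilon|u-u'|+o(\varepsilon)$, and likewise at $q$.

Let $\mu$ and $\nu$ be finitely supported balanced measures on $T_pM$ and $T_qM$. Push them to $M$ by $\exp(\varepsilon\,\cdot)$ and apply the Cauchy–Schwarz inequality for $Q$. In the limit, we get
$$
\Big(\iint h\,d\mu\,d\nu\Big)^2\le Q(\mu)\,Q(\nu),\tag{2.5}
$$
where the right side uses the euclidean metrics of the tangent spaces.

Fix $u_0\ne0$ in $T_pM$, and let $\mathcal S_0\subset\mathcal S$ be the set where $\langle u_0,\xi_\gamma\rangle$ is maximal. Define $h_0$ in the same way as $h$, with $\mathcal S_0$ in place of $\mathcal S$. By compactness,
$$
h(u+ju_0,v)-j\,h(u_0,0)\to h_0(u,v)\qquad(j\to\infty).
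$$
In (2.5), take $\nu:=\delta_v-\delta_0$ and $\mu_N:=N^{-1}\sum_{j=1}^N(\delta_{u+ju_0}-\delta_{ju_0})$. We have
$$
Q(\mu_N)=\frac1{N^2}\sum_{j,k\le N}\big(|(j-k)u_0+u|+|(j-k)u_0-u|-2|(j-k)u_0|\big)\to0,
$$
because the summand tends to $0$ as $|j-k|\to\infty$. It follows that
$$
h_0(u,v)=h_0(u,0)+h_0(0,v)\qquad\text{for all }u,v.
$$
For $\gamma,\gamma'\in\mathcal S_0$, this gives $h_0(\xi_\gamma,\eta_{\gamma'})=2$. Thus a single geodesic has both $\xi=\xi_\gamma$ and $\eta=\eta_{\gamma'}$, whence $\gamma=\gamma'$.

We have shown that each nonzero linear functional has a unique maximizer on the compact set $\Xi:=\{\xi_\gamma:\gamma\in\mathcal S\}$. Since $\Xi$ has at least two points, it lies in no affine hyperplane, so its convex hull has an interior point. Every supporting hyperplane meets the hull in a single point of $\Xi$, so the boundary of the hull lies in $\Xi$. Each ray from the interior point therefore meets the unit sphere in a point of $\Xi$. Hence $\Xi$ is the whole unit sphere. ∎

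*Proof of Theorem 1.3.* Suppose that $p$ is joined to every point by only one minimizing geodesic. The map sending $q$ to the shortest vector in $\exp_p^{-1}(q)$ is then continuous, injective and proper. By invariance of domain, its image is all of $T_pM$. Thus all geodesics from $p$ minimize forever, and $\exp_p$ is a diffeomorphism. If this holds for every $p$, then $M$ is straight.

Otherwise, Lemma 2.2 applies to some $p$ and $q$. No geodesic from $p$ minimizes beyond $q$, so $M$ is compact. The situation of the previous paragraph then occurs at no point. By Lemma 2.2, the cut locus of every $x$ is a single point $x^*$, and
$$
d(x,y)+d(y,x^*)=d(x,x^*)\qquad\text{for all }y.
$$
Consequently,
$$
2\,d(x,x^*)=d(x,y)+d(y,x^*)+d(x,y^*)+d(y^*,x^*)=2\,d(y,y^*).
$$
Theorem 1.7 shows that $M$ is a round sphere. ∎

*Proof of Theorem 1.1.* For round spheres, this is the theorem of Lyons (2020). By Theorem 1.3, we may assume that $M$ is straight, hence noncompact. If $\dim M=2$, apply Theorem 1.4. If $\dim M=1$, then $M$ is isometric to a line in the euclidean plane, so Theorem 1.4 applies again.

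It remains to prove strict negative type for straight $M$. The argument is a variant of those of Hjorth, Kokkendorff and Markvorsen (2002) and Venet (2016). Suppose that $\mu=\sum_i c_i\delta_{x_i}$ is balanced, with distinct $x_i$, and that $Q(\mu)=0$. By the Cauchy–Schwarz inequality, $Q(\mu,\delta_x-\delta_y)=0$ for all $x,y$. Thus $\sum_ic_i\,d(\cdot,x_i)$ is constant. The function $d(\cdot,x_i)$ is differentiable everywhere except at $x_i$, where it is not. Hence every $c_i$ is $0$. ∎

The remaining proofs use basic facts about pseudodifferential operators; see Shubin (2001). Let $g_t$ be a smooth family of metrics in dimension $n$, with distances $d_t$. Suppose that $U$ is open and $d_t^2$ is smooth on $U\times U$, jointly with $t$. In coordinates near the diagonal,
$$
d_t(x,y)^2=\sum_{i,j}A_{ij}(t,x,y)(x_i-y_i)(x_j-y_j),
$$
where $A$ is smooth and $A(t,x,x)=g_t(x)$. Expanding in $y-x$ and taking Fourier transforms gives the following standard fact.

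> (∗) For $0<r<2$, the kernel $-d_t^{\,r}$ defines a classical elliptic pseudodifferential operator on $U$ of order $-n-r$, depending smoothly on $t$. With respect to Lebesgue measure in coordinates, its principal symbol is $c_{n,r}(\det g_t)^{-1/2}|\xi|_{g_t}^{-n-r}$, where $c_{n,r}>0$.

Gimperlein, Goffeng and Louca (2022) treat the kernels $e^{-Rd}$ in this way, and also discuss the effect of singularities off the diagonal.

We will also use a consequence of the Fredholm alternative. Suppose that a bounded nonnegative quadratic form on a Hilbert space is the sum of a coercive form and a compact one. Then either it is coercive or it has a nonzero null vector.

*Proof of Theorem 1.2.* We deform hyperbolic space until it is about to lose negative type, and show that a null measure appears at that moment. Put $m:=(n+1)/2$.

*Step 1: hyperbolic space.* Let $g_0$ be the hyperbolic metric in the Klein model on the open unit ball $\mathbb B\subset\mathbb R^n$, whose geodesics are straight chords. Put
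$$
\sigma(x):=\tfrac12\log(1-|x|^2),\qquad\alpha:=1-x\cdot y,\qquad\beta:=e^{\sigma(x)+\sigma(y)}.
$$
Since $\cosh d_0(x,y)=\alpha/\beta$, the kernel $\tilde d_0(x,y):=d_0(x,y)+\sigma(x)+\sigma(y)$ satisfies
$$
\tilde d_0(x,y)=\log\big(\alpha+\sqrt{\alpha^2-\beta^2}\big)=\frac1{2\pi}\int_0^{2\pi}\log(2\alpha-2\beta\cos\theta)\,d\theta.\tag{2.6}
$$
It is smooth on $\overline{\mathbb B}\times\overline{\mathbb B}$ off the diagonal. Adding $\sigma(x)+\sigma(y)$ does not affect $Q$.

We now use the classical identification of $\mathbb H^n\times S^1$ with a dense open subset of $S^{n+1}$. The projection from $S^{n+1}\subset\mathbb R^n\times\mathbb R^2$ to $\overline{\mathbb B}$ takes suitably normalized uniform measure to Lebesgue measure. Identify functions on $\overline{\mathbb B}$ with functions on $S^{n+1}$ that are invariant under rotations of $\mathbb R^2$. Let $\mathcal H^s$ be the space of real invariant elements of $H^s(S^{n+1})$. Let $\mathcal V\subset\mathcal H^{-m}$ consist of the elements of mean zero.

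For distributions supported in a fixed compact subset of $\mathbb B$, the norms of $\mathcal H^s$ and $H^s(\mathbb R^n)$ are equivalent. Since $m>n/2$, all compactly supported balanced measures on $\mathbb B$ lie in $\mathcal V$.

By (2.6), $\tilde d_0(x,y)$ is the average of $\log|X-Y|^2$ over the points $X,Y\in S^{n+1}$ above $x,y$. Thus the operator $P_0$ with kernel $-\tilde d_0$ is the restriction to invariant functions of the operator with kernel $-\log|X-Y|^2$. The latter acts on spherical harmonics of degree $k\ge1$ by the factor
$$
\frac{c_n}{k(k+1)\cdots(k+n)},\qquad c_n>0;
$$
see Beckner (1993). Therefore $Q_0(f):=\langle P_0f,f\rangle$ is comparable to $\|f\|_{\mathcal H^{-m}}^2$ on $\mathcal V$. Moreover, if $P_0f$ is smooth on $S^{n+1}$, then so is $f$.

*Step 2: the deformation.* Write $x=(x',x_n)$. Choose a smooth $\chi\ge0$ supported in $\{|x'|\le1/8\}$ and equal to $1$ on $\{|x'|\le1/16\}$. Choose a smooth even $\zeta\ge0$ supported in $[-1/10,1/10]$ with $\zeta(0)=1$. For a large number $N$, put
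$$
\omega(x):=N^{-5/2}\chi(x')\,\zeta(Nx_n),\qquad g_t:=(1+t\omega)^2g_0\quad(0\le t\le1).
$$
The support of $\omega$ lies in $E:=\{|x|\le1/4\}$, and $\|\omega\|_{C^2}=O(N^{-1/2})$. For large $N$, every $g_t$ is complete and negatively curved, with the required curvature bounds. In particular, it is straight.

We claim that $\tilde d_t(x,y):=d_t(x,y)+\sigma(x)+\sigma(y)$ extends smoothly, jointly with $t$, to $\overline{\mathbb B}\times\overline{\mathbb B}$ off the diagonal. The difference of the Levi-Civita connections of $g_t$ and $g_0$ is a tensor supported in $E$, with $C^1$ norm $O(N^{-1/2})$. Add this tensor to the flat connection of $\mathbb R^n$. The geodesics of the resulting connection are straight outside $E$. Within $\mathbb B$, they are reparametrized $g_t$-geodesics.

For large $N$, the exponential map of this connection is $C^1$-close to $(x,v)\mapsto x+v$ on $\{|x|\le2,\ |v|\le5\}$. Hence there is a geodesic $\gamma\colon[0,1]\to\mathbb R^n$ from $x$ to $y$ that depends smoothly on $(t,x,y)$ for $|x|,|y|<2$. As $N\to\infty$, it converges uniformly to the straight segment.

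For distinct $x,y\in\overline{\mathbb B}$, we have $\gamma\big((0,1)\big)\subset\mathbb B$. Otherwise $\gamma$ would continue straight away from the ball in one direction. Near a pair with $x\in\partial\mathbb B$, we may therefore fix a small $\tau>0$ and write
$$
d_t(x,y)=d_0(x,\gamma(\tau))+d_t(\gamma(\tau),y).
$$
Split in the same way at the other end if $y$ is also near $\partial\mathbb B$. The claim now follows from (2.6) and the smoothness of $d_t$ at distinct interior points.

*Step 3: the operators.* Let $P_t$ have kernel $-\tilde d_t$, and put $Q_t(f):=\langle P_tf,f\rangle$. The operator $R_t:=P_t-P_0$ has kernel $d_0-d_t$, which vanishes whenever the segment $[x,y]$ misses $E$. Fix $\psi\in C_c^\infty(\mathbb B)$ equal to $1$ near $E$. By Step 2, $R_t-\psi R_t\psi$ has a kernel that is smooth on $\overline{\mathbb B}\times\overline{\mathbb B}$, jointly with $t$. It therefore lifts to a smoothing operator on $S^{n+1}$.

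By (∗), $\psi R_t\psi$ has order $-2m$, and its principal symbol is $O(N^{-5/2})|\xi|^{-2m}$. Thus $R_t\colon\mathcal H^{-m}\to\mathcal H^m$ is norm-continuous in $t$. It is also the sum of a compact operator and one of norm $O(N^{-5/2})$. For large $N$, it follows that each $Q_t$ is coercive plus compact on $\mathcal V$. On compactly supported balanced measures, $Q_t$ agrees with the form $Q$ for $d_t$, by mollification.

Suppose that $f\in\mathcal V$ and $P_tf$ is constant. Ellipticity and the smoothness of $\tilde d_t$ off the diagonal show that $f$ is smooth in $\mathbb B$. Then $R_tf$ is smooth on $S^{n+1}$, and hence so is $P_0f$. By Step 1, $f$ is smooth on $S^{n+1}$. In particular, $f$ is bounded.

*Step 4: $g_1$ does not have negative type.* Fix a smooth, even probability density $\rho$ on $\mathbb R^{n-1}$ supported in $\{1/4\le|x'|\le1/2\}$, and let
$$
\mu:=\rho\otimes(2\delta_0-\delta_{1/N}-\delta_{-1/N}).
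$$
Then $|\hat\mu(\xi)|\le|\hat\rho(\xi')|\min\{4,\xi_n^2/N^2\}$. Because $n\ge3$, we have $(1+|\xi|^2)^{-m}\le\xi_n^{-4}$. Hence
$$
Q_0(\mu)\le C\int_{\mathbb R}\min\{16\,\xi_n^{-4},N^{-4}\}\,d\xi_n\le C'N^{-3},
$$
with constants independent of $N$.

Consider a segment from a point of positive charge to a point of negative charge. It must traverse at least $1/8$ of its length before reaching $\{|x'|\le1/8\}$, and by then $|x_n|\ge1/(8N)$. So it misses the support of $\omega$, and $d_1=d_0$ for such pairs. For all other pairs, $d_1\ge d_0$.

Now take $x,y$ in the hyperplane $\{x_n=0\}$, in fixed small neighborhoods of two opposite points where $\rho>0$. Their $g_1$-geodesic lies in the hyperplane, by uniqueness and reflection symmetry. By Step 2, it passes within $1/32$ of the origin when $N$ is large. It thus has $g_0$-length at least $1/16$ in the region where $\omega=N^{-5/2}$. Hence $d_1(x,y)\ge d_0(x,y)+N^{-5/2}/16$.

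Together, these estimates give
$$
Q_1(\mu)\le C'N^{-3}-cN^{-5/2},
$$
with $c>0$ independent of $N$. Fix $N$ large enough that this is negative and the earlier steps apply.

*Step 5: the threshold.* The function
$$
\lambda(t):=\inf\{Q_t(f): f\in\mathcal V,\ Q_0(f)=1\}
$$
is continuous, with $\lambda(0)=1$ and $\lambda(1)<0$. Choose $t$ with $\lambda(t)=0$. Then $g_t$ has negative type, and so strict negative type by Theorem 1.1.

Since $Q_t$ is not coercive, it has a nonzero null vector $f\in\mathcal V$. Then $P_tf$ annihilates $\mathcal V$, so it is constant, and $f$ is bounded by Step 3. The function $d_t(0,x)$ is $O(1+|\sigma(x)|)$, which is Lebesgue integrable on $\mathbb B$. Thus $f\,dx$ is a nonzero balanced measure with $Q(f\,dx)=0$. So $g_t$ does not have strong negative type. ∎

*Proof of Proposition 1.6.* (a) Choose an open $U\supset B$ whose closure contains no antipodal pair. For small $|t|$, the function $d_t^2$ is smooth on $U\times U$, jointly with $t$.

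Let $\mathcal V_B$ be the space of distributions in $H^{-(n+1)/2}(S^n)$ that have mass zero and support in $B$. The form $Q$ of the round metric is nonnegative on all mass-zero elements of $H^{-(n+1)/2}$ with compact support in $U$, by smoothing. On $\mathcal V_B$, it is coercive plus compact, by (∗) and Gårding's inequality.

If $\nu\in\mathcal V_B$ is a null vector, then $\int d_0(\cdot,y)\,d\nu(y)$ is constant on $U$, by the Cauchy–Schwarz inequality. By ellipticity, $\nu$ has a smooth density, so $\nu=0$ by the theorem of Lyons (2020). Hence the form is coercive on $\mathcal V_B$. By (∗), it remains coercive for small $|t|$. Since $\mathcal V_B$ contains all balanced measures on $B$, this proves (a).

(b) In normal coordinates at the given point, let $g_t$ have coefficients $g_{ij}(tx)$. Then $g_0$ is euclidean, and (∗) applies on $\{|x|<2\}$ for small $t\ge0$. For balanced $\mu$ on the closed unit ball,
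$$
-\iint|x-y|^r\,d\mu(x)\,d\mu(y)=c\int|\hat\mu(\xi)|^2|\xi|^{-n-r}\,d\xi\ge c'\|\mu\|_{H^{-(n+r)/2}}^2.
$$
By (∗), replacing $|x-y|$ by $d_t(x,y)=d(tx,ty)/t$ changes the left side by $O(t)\|\mu\|_{H^{-(n+r)/2}}^2$. Thus the ball of radius $t$ has the required property when $t$ is small. ∎

## References

Aurzada, F. and Helmer, M. (2026). Persistence probabilities of fractional Lévy fields indexed by hyperbolic space and other Riemannian manifolds. arXiv:2608.17463.

Beckner, W. (1993). Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality. *Ann. of Math.* **138**, 213–242.

Besse, A. L. (1978). *Manifolds All of Whose Geodesics Are Closed.* Springer.

Gimperlein, H., Goffeng, M. and Louca, N. (2022). Semiclassical analysis of a nonlocal boundary value problem related to magnitude. arXiv:2201.11357.

Green, L. W. (1963). Auf Wiedersehensflächen. *Ann. of Math.* **78**, 289–299.

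Guella, J. C. (2021). Generalization of the energy distance by Bernstein functions. arXiv:2102.00633.

Hjorth, P. G., Kokkendorff, S. L. and Markvorsen, S. (2002). Hyperbolic spaces are of strictly negative type. *Proc. Amer. Math. Soc.* **130**, 175–181.

Hjorth, P., Lisoněk, P., Markvorsen, S. and Thomassen, C. (1998). Finite metric spaces of strictly negative type. *Linear Algebra Appl.* **270**, 255–273.

Kokkendorff, S. L. (2007). Does negative type characterize the round sphere? *Proc. Amer. Math. Soc.* **135**, 3695–3702.

Lehtonen, J., Railo, J. and Salo, M. (2017). Tensor tomography on Cartan–Hadamard manifolds. arXiv:1705.10126.

Liu, H. and Xu, Z. (2026). Strong negative type of star-shaped manifolds. arXiv:2610.20023.

Lyons, R. (2013). Distance covariance in metric spaces. *Ann. Probab.* **41**, 3284–3305. Errata, **46** (2018), 2400–2405.

Lyons, R. (2014). Hyperbolic space has strong negative type. *Illinois J. Math.* **58**, 1009–1013.

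Lyons, R. (2020). Strong negative type in spheres. *Pacific J. Math.* **307**, 383–390.

Morozova, E. A. and Chentsov, N. N. (1968). P. Lévy's random fields. *Theory Probab. Appl.* **13**, 153–156.

Mukhometov, R. G. (1977). The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry. *Dokl. Akad. Nauk SSSR* **232**, 32–35.

Santaló, L. A. (1976). *Integral Geometry and Geometric Probability.* Addison-Wesley.

Shubin, M. A. (2001). *Pseudodifferential Operators and Spectral Theory*, 2nd ed. Springer.

Venet, N. (2016). On the existence of fractional Brownian fields indexed by manifolds with closed geodesics. arXiv:1612.05984.

Weinstein, A. (1974). On the volume of manifolds all of whose geodesics are closed. *J. Differential Geom.* **9**, 513–517.

Yang, C. T. (1980). Odd-dimensional wiedersehen manifolds are spheres. *J. Differential Geom.* **15**, 91–96.

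Zhou, Y. (2026). Distance energies and negative type of flat tori. arXiv:2609.05622.
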